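# ON THE SQUARE-ROOT LAW FOR ACTIVITY CORRELATIONS IN INTERACTING MARKET GAMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchaud, Giardina and Mézard argued that the variogram of market activity grows as the square root of the lag when agents enter and leave the market according to random-walk like scores. We prove this law for the interacting game itself, with frozen random strategies, random public signals and ±1 payoffs. The proof covers every monotone market rule and assumes neither efficiency, nor independence, nor stationarity. It gives the exact lag dependence in the limit of many agents, and shows that the activity is locally a fractional Brownian motion with Hurst exponent 1/4. In the Minority Game with one active and one inactive strategy, an exact sum rule ties the amplitude to the mean absolute excess demand, and shows that it does not vanish at long times for any $\alpha<1/2$.

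---

Trading comes in bursts. In most financial markets, volume and volatility stay correlated over lags ranging from days to years [1]. At short lags, their variograms grow as a small power of the lag, a property now called roughness [2].

One explanation starts from an order flow with power-law memory. The memory is either postulated [3] or produced by a broad spectrum of trading horizons [4], and rough limits can then be proved.

Bouchaud, Giardina and Mézard [5] proposed a mechanism that needs no such input. An agent trades as long as its best strategy scores better than staying out. If scores are random walks, renewal theory [6] gives an activity variogram $V_a(\tau)\propto\sqrt\tau$. The law was observed in simulations of the Minority Game (MG) [7] with an inactive strategy [8], in richer models, and in futures volumes [5, 9, 10]. Its derivation, however, assumes that the scores diffuse, that they are confined, and that the agents are either independent or identical. It also leaves the amplitude free. These assumptions are not innocent, since the scores of the game have drifts and correlated increments [8].

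Later solutions of the game, by replica and generating-functional methods, describe its stationary averages [11]. The scores have also been modelled as biased walks [12]. On the mathematical side, the current of *independent* walkers is known to converge to fractional Brownian motion with exponent $1/4$ [13]. That result does not apply to the game, where a single public signal drives all the scores and the agents feed back on it through the market. To our knowledge, the square-root law has not been proved in such a game, nor its amplitude computed.

Our aim is to supply this proof and to identify the limiting process. The argument rests on two observations. First, only about $\sqrt N$ of the $N$ agents are about to switch at any time, and *every* group of that size has almost orthogonal strategies. Second, the response of the market to the signals changes slowly, whereas this group is renewed quickly. The market therefore cannot push the group in a coherent direction.

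Let us now define the model. There are $P=\lfloor\alpha N\rfloor$ signals $\mu$. Agent $i$ owns $S$ strategies $b_{is}^\mu=\pm1$, drawn once by independent fair coin tosses, with scores $U_{is}(0)=0$. The agent is active, $\theta_i(t)=1$, if one of its scores is non-negative, and then uses the first of its best strategies. Otherwise $\theta_i(t)=0$. Let $A^\mu(t)$ be the sum of the bids that signal $\mu$ would trigger. At each step a signal $\mu(t)$ is drawn uniformly and independently of the past [14], the market returns an outcome $\chi(t)=\pm1$, and

$$U_{is}(t+1)=U_{is}(t)+\xi_{is}(t),\qquad \xi_{is}(t)=-b_{is}^{\mu(t)}\chi(t).\tag{1}$$

Given the past and $\mu(t)=\mu$, the mean of $\chi(t)$ is $m^\mu(t)=F_\mu(A^\mu(t))$. The functions $F_\mu:\mathbb R\to[-1,1]$ are monotone and otherwise arbitrary. The MG is $F_\mu=\mathrm{sign}$, with $\mathrm{sign}\,0=0$, and the majority game is $F_\mu=-\mathrm{sign}$. Producers shift $F_\mu$ and noise traders smooth it.

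Fix $\epsilon>0$ and observe the game in any window $t_0\le t<t_0+T$ with $t_0\ge\epsilon N$ and $T\ge N$. Brackets $\langle\cdot\rangle$ denote the average over the dynamics and over $t$ in the window, at fixed strategies. We write $\|X\|=\langle X^2\rangle^{1/2}$, and $|\cdot|_p$ for the $\ell^p$ norm of a sequence. The activity is $a(t)=\sum_i\theta_i(t)$. Its variogram, the turnover and the switching rate are

$$V_a(\tau)=\langle[a(t+\tau)-a(t)]^2\rangle,\qquad k(t,t')=\sum_i[\theta_i(t')-\theta_i(t)]^2,\qquad \nu=\langle k(t,t+1)\rangle.\tag{2}$$

Put $h(x)=\mathbf 1[x<0]$ and $h_{is}=\prod_{s'\ne s}h(U_{is'})$. The population near the threshold is described by

$$n_x(t)=\sum_{i,s}h_{is}(t)\,\mathbf 1[U_{is}(t)=x],\qquad \rho(t)=n_{-1}(t)+n_0(t).\tag{3}$$

Finally, let $\kappa(\tau)=E|W_\tau|\sim\sqrt{2\tau/\pi}$, where $W$ is the simple random walk. For even $\tau$, $\kappa(\tau)=\tau\,2^{-\tau}\binom{\tau}{\tau/2}$.

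All statements hold for large $N$, on a set of strategies whose probability tends to one. This set is the same for all windows and market rules. The constants $c,C>0$ depend only on $\alpha$, $S$ and $\epsilon$.

**Theorem 1.** *For every $\tau\ge1$,*

$$\|k(t,t+\tau)-\tfrac12\rho(t)\kappa(\tau)\|\le CN^{1/4}\tau^{3/4}.$$

*In particular $\nu=\frac12\langle\rho\rangle+O(N^{1/4})\le C\sqrt N$, and $\langle k(t,t+\tau)\rangle=\nu\kappa(\tau)+O(N^{1/4}\tau^{3/4})$.*

The turnover is the single-agent part of the variogram, which is what [5] estimates. The next theorem shows that the $N(N-1)$ cross terms cancel to leading order.

**Theorem 2.** *Let $\gamma=10^{-4}$. For every even $\tau\le N^\gamma$,*

$$|V_a(\tau)-\nu\,\kappa(\tau)|\le CN^{-\gamma/2}\sqrt{N\tau}.\tag{4}$$

We take even lags because all scores have the parity of $t$. Ties at zero then occur only at even times, which adds a period-two oscillation to $a(t)$.

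**Theorem 3.** *Let $\tau_N\to\infty$ with $\tau_N\le N^\gamma$, and let $t$ be uniform in the window. The variable $\rho(t)/\sqrt N$ is bounded in $L^2$. Along any subsequence on which it converges in law to some $\varrho$,*

$$\frac{a(t+2\lfloor z\tau_N/2\rfloor)-a(t)}{(N\tau_N)^{1/4}}\ \longrightarrow\ (2\pi)^{-1/4}\sqrt\varrho\;B(z),\qquad z\ge0,$$

*in finite-dimensional distributions. Here $B$ is independent of $\varrho$, and is the fractional Brownian motion with $E[B(z)-B(z')]^2=|z-z'|^{1/2}$.*

The leading terms dominate when $\nu$ is of order $\sqrt N$. Lower bounds of this order are given in Theorem 4.

We begin with the only properties of the strategies that Theorems 1–3 need. They hold for all weight vectors at once, so they survive any correlation that the dynamics builds between scores and strategies. Write $\mathrm{Av}$ for the average over $\mu$. For non-empty $I\subset\{1,\dots,S\}$, put $b_{iI}^\mu=\prod_{s\in I}b_{is}^\mu$ and $\xi_{iI}=\prod_{s\in I}\xi_{is}$.

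**Lemma 1.** *With probability tending to one:*

*(i) $\mathrm{Av}\,(\sum_iw_ib^\mu_{iI})^2\le C|w|_2^2$ for all $I$ and all $w\in\mathbb R^N$.*

*Moreover, for every $w\in\mathbb R^{NS}$ with $j$ non-zero entries, $1\le j\le N^{3/4}$, the sums $Z^\mu=\sum w_{is}b_{is}^\mu$ satisfy:*

*(ii) $|\mathrm{Av}\,Z^2-|w|_2^2|\le N^{-1/10}|w|_2^2$;*

*(iii) $\mathrm{Av}\,Z^2\mathbf 1[|Z|>\lambda|w|_2]\le C\lambda^{-2}|w|_2^2$ for integers $1\le\lambda\le\log N$;*

*(iv) $\mathrm{Av}\,\mathbf 1[|Z|\le2r]\le Cr/\sqrt j+N^{-1/10}$ for $r\ge1$, if all entries of $w$ are $0$ or $\pm1$.*

*Proof.* Let $\mathsf B$ be a $P\times n$ matrix of independent signs. Its norm is at most $C(\sqrt P+\sqrt n)$, except with probability $2e^{-cn}$. If $P\ge C\eta^{-2}j\log(en/j)$, then $|\mathsf Bw|_2^2/P$ is within a factor $1\pm\eta$ of $|w|_2^2$ for all $w$ with at most $j$ non-zero entries, except with probability $2e^{-c\eta^2P}$ [15, Theorems 5.39 and 5.65]. These two facts give (i) and (ii).

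In (iv), the expectation for fixed $w$ is at most $Cr/\sqrt j$. By Hoeffding's inequality, it is exceeded by $N^{-1/10}$ with probability at most $\exp(-cN^{4/5})$. There are only $\exp(CN^{3/4}\log N)$ distinct choices of $w$ and of the event $|Z|\le 2r$, so a union bound applies.

For (iii), take $|w|_2=1$ and $\varphi(z)=\min(z^2,\lambda^2/4)$. Since $EZ^4\le3$, we have $E\varphi(Z)\ge1-3\lambda^{-2}$. Apply Hoeffding's inequality on a $1/N$-net of the admissible unit vectors, which again has $\exp(CN^{3/4}\log N)$ points. This gives $\mathrm{Av}\,\varphi(Z)\ge1-3\lambda^{-2}-2N^{-1/10}$ for all $w$. Now use (ii) and $z^2\mathbf 1[|z|>\lambda]\le\frac43(z^2-\varphi(z))$. ∎

Let $E_t$ be the expectation given the history before $\mu(t)$ is drawn, and let $d_{iI}(t)=E_t\xi_{iI}(t)$ be the drifts. Because $\chi^2=1$, part (i) gives, for weights known at time $t$,

$$E_t\Big(\sum_iw_i\xi_{iI}(t)\Big)^2\le C|w|_2^2.\tag{5}$$

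Choose $w_i=d_{iI}$ in (5). Also apply (i) to the transposed matrix, noting that $d_{is}=-\mathrm{Av}\,b_{is}^\mu m^\mu$. We obtain

$$\sum_id_{iI}(t)^2\le C,\qquad \sum_{i,s}[d_{is}(t)-d_{is}(t')]^2\le C\,\mathrm{Av}\,[m^\mu(t)-m^\mu(t')]^2.\tag{6}$$

Splitting each score into a martingale and its drift then yields

$$\sum_iE|U_{is}(t+u)-U_{is}(t)|\le N\sqrt u+Cu\sqrt N.\tag{7}$$

**Lemma 2.** *In any window of length $T\ge N$, for all $x$ and $s\ne s'$,*

$$\langle\#\{i:U_{is}=x\}\rangle\le C\sqrt N,\qquad \langle\#\{i:U_{is}-U_{is'}=x\}\rangle\le C\sqrt N.$$

*Proof.* For integer $X$ and $\zeta\in\{0,\pm1\}$, the discrete Tanaka formula reads

$$|X+\zeta|-|X|=\zeta\,\mathrm{sign}X+\zeta^2\mathbf 1[X=0].$$

Take $X=U_{is}-x$, sum over $i$ and average over the window. The left side telescopes and is $O(\sqrt N)$ by (7). The sign term is $O(\sqrt N)$ by (5). This proves the first bound.

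For the second, $x$ must be even, and we take $X=(U_{is}-U_{is'}-x)/2$. Now $\zeta^2=(1-\xi_{is}\xi_{is'})/2$, and the extra term is again $O(\sqrt N)$ by (5). ∎

Combining (5) with Lemma 2, for weights known at time $t$,

$$|w_i|\le|g(U_{is}(t))|\ \text{ for all } i\quad\Longrightarrow\quad\Big\|\sum_iw_i\xi_{iI}(t)\Big\|\le CN^{1/4}|g|_2.\tag{8}$$

Next we expand around free diffusion, as is customary for density fluctuations of particle systems [16]. Define

$$Qg(x)=\tfrac12[g(x+1)+g(x-1)],\qquad Dg(x)=\tfrac12[g(x+1)-g(x-1)],$$

so that $g(x+\xi)=Qg(x)+\xi Dg(x)$ for $\xi=\pm1$. For a product $f(U)=\prod_sg_s(U_s)$, set

$$f_u=\prod_sQ^ug_s,\qquad f_{u,I}=\prod_{s\in I}DQ^ug_s\prod_{s\notin I}Q^{u+1}g_s .$$

Then $f_u(U+\xi)=f_{u+1}(U)+\sum_If_{u,I}(U)\xi_I$. Iterating gives the exact identity

$$f(U_i(t))=f_L(U_i(t-L))+\sum_{u=0}^{L-1}\sum_If_{u,I}(U_i(t-1-u))\,\xi_{iI}(t-1-u).\tag{9}$$

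Let $\delta_x$ be the unit mass at $x$, and write $\hat u=1+u$. The Fourier symbols of $Q$ and $D$ are $\cos q$ and $i\sin q$, and the binomial law is unimodal. Hence, for $j=0,1,2$,

$$|D^jQ^u\delta_x|_2\le C\hat u^{-j/2-1/4},\qquad|D^jQ^u\delta_x|_\infty\le C\hat u^{-j/2-1/2},\qquad|DQ^u\delta_x|_1\le C\hat u^{-1/2}.\tag{10}$$

Every $f_{u,I}$ contains at least one $D$. We use half of the $u$ steps for the last bound in (10), and then apply (8). With $L=\lfloor\epsilon N/2\rfloor$ and any chosen index $s$,

$$\Big\|\sum_if(U_i(t))\Big\|\le N|f_L|_\infty+CN^{1/4}\sum_{u<L}\hat u^{-1/2}\,|Q^{\lfloor u/2\rfloor}g_s|_2\prod_{s'\ne s}|Q^{\lfloor u/2\rfloor}g_{s'}|_\infty.\tag{11}$$

This holds in any window starting after time $L$. It and its consequences may therefore be used with the window shifted forwards, or backwards by $o(N)$ steps.

**Lemma 3 (local equilibrium).**

*(a) $\|\#\{i:U_{is}=x\}\|\le C\sqrt N$ for all $x$.*

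*(b) $\|n_x-n_{x_0}\|\le CN^{1/4}|x-x_0|^{1/2}$, where $x_0\in\{-1,0\}$ has the parity of $x$.*

*(c) $\|\sum_ig(U_{is})g(U_{is'})\|\le CN^{1/4}R^{3/2}$ if $s\ne s'$, $0\le g\le1$, $|g|_1\le R$ and $R\ge1$.*

*(d) $\|\rho(t+1)-\rho(t)\|\le CN^{1/4}$.*

*Proof.* (a) Take $g_s=\delta_x$ in (11), with the other factors equal to 1. The bound is $CNL^{-1/2}+CN^{1/4}L^{1/4}$.

(b) Take $g_s=\delta_x-\delta_{x_0}$, with the other factors equal to $h$, and let $R=|x-x_0|$. This $g_s$ is a sum of $R/2$ translates of $\pm2D\delta_0$. Therefore

$$|Q^ug_s|_2\le C\min(\hat u^{-1/4},R\hat u^{-3/4}),\qquad |Q^Lg_s|_\infty\le C\min(L^{-1/2},R/L)\le CR^{1/2}L^{-3/4}.$$

Split the sum in (11) at $u=R^2$, and then sum over $s$.

(c) Here $|Q^ug|_2\le C\min(R^{1/2},R\hat u^{-1/4})$ and $|Q^ug|_\infty\le C\min(1,R\hat u^{-1/2})$. The same splitting bounds the sum in (11) by $CR^{3/2}$. The first term of (11) is at most $CN(RL^{-1/2})^{3/2}$.

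(d) Expand $\rho(t+1)$ by one step of (9). The noise has norm at most $CN^{1/4}$ by (8). Since $Qh-h$ is supported on $\{-1,0\}$, replacing each factor $Qh$ by $h$ costs $CN^{1/4}$ by (c). What remains is $\frac12(n_{-2}+n_{-1}+n_0+n_1)$, and (b) applies. ∎

*Proof of Theorem 1.* Let $H(U)=\prod_sh(U_s)$, so that $\theta_i=1-H(U_i)$. Then

$$k(t,t+\tau)=\sum_i[1-2H(U_i(t))]\,[H(U_i(t+\tau))-H(U_i(t))].$$

Expand $H(U_i(t+\tau))$ back to time $t$ by (9). Since $Dh=-\frac12(\delta_{-1}+\delta_0)$, we have $|DQ^uh|_2\le C\hat u^{-1/4}$. By (8), the noise terms have total norm at most $CN^{1/4}\tau^{3/4}$. The remaining term is $\sum_i|H_\tau-H|(U_i(t))$.

Let $p=|Q^\tau h-h|$. Thus $p(x)$ is the probability that $x$ and $x+W_\tau$ lie on opposite sides of $-\frac12$. Exactly $|W_\tau|$ integers $x$ have this property, and they satisfy $|x|\le|W_\tau|$. Hence

$$|p|_1=\kappa(\tau),\qquad \sum_xp(x)|x|^{1/2}\le\tau^{3/4}.$$

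Expanding the product $H_\tau$ around $H$ gives

$$|H_\tau-H|(U_i)=\sum_sh_{is}\,p(U_{is})+O\Big(\sum_{s\ne s'}p(U_{is})p(U_{is'})\Big).$$

Indeed, the first-order terms all have the same sign when every score is negative, and otherwise at most one of them is non-zero.

Sum over $i$. By Lemma 3(c), the correction has norm at most $CN^{1/4}\tau^{3/4}$. The main part is $\sum_xp(x)n_x(t)$, and by Lemma 3(b) we may replace $n_x$ by $n_{x_0}$ at the same cost. The symmetry $p(x)=p(-1-x)$ gives each parity class the weight $\kappa(\tau)/2$. This proves the estimate. The other claims follow from $\kappa(1)=1$ and Lemma 2. ∎

So far the market rule has played no role. For the total activity it must, because (6) allows the threshold group a collective drift of order $N^{1/4}$ per step, as large as its noise. We first show that the response $m^\mu$ varies slowly, even when $F_\mu$ is discontinuous.

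**Lemma 4.** *Let $y(t)=\mathrm{Av}\,|m^\mu(t+1)-m^\mu(t)|$. Then $\langle\rho\,y\rangle\le CN^{1/2-1/160}$.*

*Proof.* The difference $A^\mu(t')-A^\mu(t)$ has the form $\sum w_{is}b_{is}^\mu$ with entries $0,\pm1$. Let $j(t,t')$ count the non-zero entries. It obeys the triangle inequality, and $j\ge k$. An agent changes its choice in one step only if one of its scores lies in $\{-1,0\}$, or two of them differ by at most 2. Lemma 2 therefore gives $\langle j(t,t+u)\rangle\le Cu\sqrt N$.

Take $\ell=\lceil N^{1/10}\rceil$ and $r=N^{1/4}\ell^{1/8}$. By monotonicity $y\le2y'+y''$, where

$$y'(t)=\mathrm{Av}\,\mathbf 1[|A^\mu(t+1)-A^\mu(t)|>r],\qquad y''(t)=\mathrm{Av}\,|F_\mu(A^\mu(t)+r)-F_\mu(A^\mu(t)-r)|.$$

Lemma 1(i) gives $y'\le Cj(t,t+1)/r^2$. As $y'\le1$, it follows that $\langle\rho y'\rangle\le\|\rho\|\langle y'\rangle^{1/2}\le CN^{1/2-1/80}$.

To bound $y''$, compare the excess demand at pairs of times. For $0\le u,u'<\ell$, put

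$$\phi_{uu'}=\mathrm{Av}\,\mathbf 1[|A^\mu(t+u)-A^\mu(t+u')|\le2r].$$

For any level $z$, the fraction of times $u<\ell$ with $|A^\mu(t+u)-z|\le r$ is at most the square root of the fraction of pairs within $2r$ of each other. Integrate over $z$ against $|dF_\mu|$, which has mass at most 2, and use Jensen's inequality in $\mu$:

$$\frac1\ell\sum_{u<\ell}y''(t+u)\le2\Big(\frac1{\ell^2}\sum_{u,u'}\phi_{uu'}\Big)^{1/2}.$$

Shifting the window by $u<\ell$ changes $\langle\rho y''\rangle$ by $O(\ell)$, because $\rho y''\le2SN$ and $T\ge N$. Replacing $\rho(t+u)$ by $\rho(t)$ then costs $C\ell N^{1/4}$, by Lemma 3(d). The Cauchy–Schwarz inequality gives

$$\langle\rho y''\rangle\le CN^{1/4}\Big(\frac1{\ell^2}\sum_{u,u'}\langle\rho(t)\phi_{uu'}\rangle\Big)^{1/2}+C\ell N^{1/4}.\tag{12}$$

Fix $u<u'$, and write $j=j(t+u,t+u')$, $\kappa=\kappa(u'-u)\ge1$ and $\rho=\rho(t)$. By Theorem 1 and Lemma 3(d), $j\ge\frac12\kappa\rho-\mathcal E$, where $\mathcal E\ge0$ and $\|\mathcal E\|\le CN^{1/4}\ell^{3/2}\le CN^{2/5}$. We bound $\langle\rho\phi_{uu'}\rangle$ on three events.

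- The event $\rho\le4\mathcal E$ contributes at most $CN^{2/5}$.
- The event $j>N^{3/4}$ has probability at most $C\ell N^{-1/4}$. By Lemma 3(a), it contributes at most $CN^{1/2-3/40}$.
- Otherwise $0<\kappa\rho/4\le j\le N^{3/4}$, and Lemma 1(iv) gives $\phi_{uu'}\le Cr(\kappa\rho)^{-1/2}+N^{-1/10}$. This contributes at most $C\sqrt N\ell^{1/8}(u'-u)^{-1/4}+CN^{2/5}$.

The diagonal pairs have total weight $1/\ell$. The average over pairs in (12) is thus at most $C\sqrt N\ell^{-1/8}\le CN^{1/2-1/80}$, which proves the lemma. ∎

**Lemma 5 (no collective drift).** *Let $\Delta_x(t)=\sum_{i,s}h_{is}\mathbf 1[U_{is}=x]\,d_{is}$, all at time $t$. For $|x|\le N^{1/100}$,*

$$\|\Delta_x\|\le CN^{1/4-1/1600}.$$

*Proof.* Now take $\ell=\lceil N^{1/200}\rceil$, $\eta=N^{-1/8}$ and $d^0=d(t-\ell)$. Split each drift as

$$d=(d-d^0)+d^0\mathbf 1[|d^0|>\eta]+d^0\mathbf 1[|d^0|\le\eta],$$

and split $\Delta_x$ accordingly into three parts.

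By Cauchy–Schwarz and (6), the square of the first part is at most $Cn_x(t)\sum_{u=1}^\ell y(t-u)$. Lemma 3(b,d) lets us bound $n_x(t)$ by $\rho(t-u)$, up to an error of norm $C\ell N^{1/4}$. By Lemma 4, the mean square is at most $C\ell N^{1/2-1/160}\le CN^{1/2-1/800}$.

The second part is at most $\sum(d_{is}^0)^2/\eta\le CN^{1/8}$ in absolute value.

The square of the third part is at most $n_x\Sigma$, where

$$\Sigma=\sum_{i,s}\omega_{is}\mathbf 1[U_{is}(t)=x]\le C,\qquad\omega_{is}=(d^0_{is})^2\,\mathbf 1[|d^0_{is}|\le\eta].$$

The weights $\omega_{is}$ are known at time $t-\ell$. Expand the indicator back to that time by (9), and use $\omega_{is}\le\eta|d_{is}^0|$ together with (6) and (10):

$$\langle\Sigma\rangle\le C\ell^{-1/2}+\sum_{u=1}^{\ell}\Big\langle\sum_{i,s}\omega_{is}|d_{is}(t-u)|\Big\rangle\le C\ell^{-1/2}+C\ell\eta\le C\ell^{-1/2}.$$

Hence $\langle n_x\Sigma\rangle\le C\|n_x\|\langle\Sigma\rangle^{1/2}\le CN^{1/2-1/800}$. ∎

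*Proof of Theorem 2.* Take $K=\lceil N^{1/2000}\rceil$ and an even $\tau\le K$. Since $a=N-\sum_iH(U_i)$, we can expand both $a(t+\tau)$ and $a(t)$ back to time $t-K$ by (9).

The terms without noise add up to $-\sum_i(H_{K+\tau}-H_K)(U_i(t-K))$. Changing one factor at a time writes $H_{K+\tau}-H_K$ as a sum of $S$ products. Each has one factor $g=Q^K(Q^\tau-1)h$, and its other factors are bounded by 1. Since $Q^2-1=D^2$,

$$g=\sum_{0\le j<\tau/2}DQ^{K+2j}(Dh).$$

By (10), $|Q^Lg|_\infty\le C\tau/L$ and $|Q^ug|_2\le C\tau(K+u)^{-3/4}$. By (11), these terms have norm at most $C\tau N^{1/4}K^{-1/4}$.

Consider now the noise at time $t+v$, with $-K\le v<\tau$. Put $e_u=-DQ^uh$ for $u\ge0$ and $e_u=0$ for $u<0$, and define

$$w_v=e_{\tau-1-v}-e_{-1-v},\qquad\Xi_v=\sum_{i,s}h_{is}\,w_v(U_{is})\,\xi_{is}\quad\text{at time }t+v.$$

The kernel $w_v$ is supported in $[-2K,2K]$, is symmetric under $x\to-1-x$, and has $|w_v|_1\le2$. An agent with at most one score in $[-2K,2K]$ contributes to the noise exactly its term in $\Xi_v$. By Lemma 3(c), the mean number of other agents is at most $CN^{1/4}K^{3/2}$. By (5), they cause a total error of norm at most $CN^{1/8}K^{7/4}$.

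The conditional mean of $\Xi_v$ is $\bar\Xi_v=\sum_xw_v(x)\Delta_x(t+v)$. By Lemma 5, its norm is at most $CN^{1/4-1/1600}$. There are at most $2K$ values of $v$. The martingale sum $M=\sum_v(\Xi_v-\bar\Xi_v)$ therefore satisfies

$$\|a(t+\tau)-a(t)-M\|\le C\tau N^{1/4-1/8000}.\tag{13}$$

We next compute its conditional variance. The squared coefficients in $\Xi_v$ add up to $q_v^2=\sum_xn_x(t+v)w_v(x)^2$. Let $\mathcal N$ be the number of scores in $[-2K,2K]$ at that time, so that $\|\mathcal N\|\le CK\sqrt N$. Since $\chi^2=1$, Lemma 1(i,ii) gives

$$|E_{t+v}\Xi_v^2-q_v^2|\le CN^{-1/10}\mathcal N+C\mathcal N\,\mathbf 1[\mathcal N>N^{3/4}].$$

The right side has mean at most $CK^2N^{2/5}$. By Lemma 3(b,d) and the symmetry of $w_v$,

$$\|q_v^2-\tfrac12\rho(t)|w_v|_2^2\|\le CKN^{1/4}.\tag{14}$$

Adding the bound on $\sum_v\langle\bar\Xi_v^2\rangle$, we find

$$\Big\langle\Big|\sum_vE_{t+v}(\Xi_v-\bar\Xi_v)^2-\tfrac12\rho(t)\sum_v|w_v|_2^2\Big|\Big\rangle\le CN^{1/2-3/4000}.\tag{15}$$

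The last sum can be evaluated exactly once it is extended to all $v<\tau$. For $v<0$, we have $w_v=-DQ^{-1-v}(Q^\tau-1)h$. Iterating $|g|_2^2=|Qg|_2^2+|Dg|_2^2$ shows that these terms add up to $\sum_xp(x)^2$. For $0\le v<\tau$, iterating $Q(g^2)=(Qg)^2+(Dg)^2$ gives

$$\sum_{u<\tau}|DQ^uh|_2^2=\sum_x\big[Q^\tau h-(Q^\tau h)^2\big](x)=\sum_xp(x)[1-p(x)].$$

Therefore

$$\sum_{v=-\infty}^{\tau-1}|w_v|_2^2=|p|_1=\kappa(\tau).\tag{16}$$

For $v<-K$, the identity $Q^2-1=D^2$ and (10) give $|w_v|_2\le C\tau|v|^{-5/4}$. The added terms thus total at most $C\tau^2K^{-3/2}$.

It follows that $\langle M^2\rangle=\nu\kappa(\tau)+O(\tau^2N^{1/2-3/4000})$. For $\tau\le N^\gamma$ this implies $\|M\|\le C(N\tau)^{1/4}$, while the right side of (13) is at most $CN^{-\gamma/2}(N\tau)^{1/4}$. Squaring gives (4). ∎

*Proof of Theorem 3.* The $L^2$ bound is Lemma 3(a). Fix finitely many $z_j\ge0$ and real $c_j$, and let $\tau_j=2\lfloor z_j\tau_N/2\rfloor$. By (13), we may replace $\sum_jc_j[a(t+\tau_j)-a(t)]$ by the martingale sum with kernel $w_v=\sum_jc_jw_v^{(\tau_j)}$. Estimates (14) and (15) hold for this kernel, with constants depending on the $c_j$.

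For $\tau'>\tau$, we have $w_v^{(\tau')}-w_v^{(\tau)}=w_{v-\tau}^{(\tau'-\tau)}$. Polarising (16) gives

$$\sum_v|w_v|_2^2=\tfrac12\sum_{j,l}c_jc_l\big[\kappa(\tau_j)+\kappa(\tau_l)-\kappa(|\tau_j-\tau_l|)\big]+o(1).$$

After division by $\sqrt{N\tau_N}$, the conditional variance in (15) is therefore that of the announced limit. By Lemma 3(d), we may replace $\rho(t)$ there by $\rho(t-K)$, which is known when the martingale starts.

It remains to check the Lindeberg condition. By (14), summed over $v$, both $\max_vq_v^2/\sqrt N$ and $\sum_vq_v^2/\sqrt{N\tau_N}$ are bounded in probability. With probability tending to one, every $\Xi_v$ has at most $N^{3/4}$ non-zero coefficients. Since $\tau_N\to\infty$, Lemma 1(iii) gives, for any fixed $\eta>0$ and integer $\lambda$, with probability tending to one,

$$\sum_vE_{t+v}\,\Xi_v^2\,\mathbf 1\big[|\Xi_v|>\eta(N\tau_N)^{1/4}\big]\le C\lambda^{-2}\sum_vq_v^2.$$

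As $\lambda$ is arbitrary, the left side is $o(\sqrt{N\tau_N})$ in probability. Centring does not affect this, because $\sum_v\langle\bar\Xi_v^2\rangle=o(\sqrt N)$.

A martingale array that satisfies the conditional Lindeberg condition, and whose conditional variance converges in probability to a constant, is asymptotically Gaussian with that variance [17, Corollary 3.1]. We apply this conditionally on $t$ and on the history up to $t-K$. Averaging over $\rho(t-K)$ gives the stated mixture. ∎

Let us now turn to the amplitude. In the MG with one active and one inactive strategy, which is the case analysed in [5], it obeys an exact sum rule. Write $A=A^{\mu(t)}(t)$ for the realised excess demand and, for $S=1$, put $G(t)=\sum_i\max(U_i(t)+\frac12,0)$.

**Theorem 4.** *(a) In the MG with $S=1$,*

$$\nu=2\langle|A|\rangle+\frac2T\,E[G(t_0+T)-G(t_0)].\tag{17}$$

*If $\alpha<1/2$, then $\nu\ge c\sqrt N$ for every $T\ge Ct_0$, however large.*

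*(b) For any $S$, $\alpha$ and market rule, if $\epsilon$ is small enough and $t_0=\lceil\epsilon N\rceil$, then $\nu\ge cN^{3/2}/T$.*

*Proof.* (a) In one step, $\max(U_i+\frac12,0)$ changes by $\theta_i\xi_i$, plus $\frac12$ if the agent switches. The minority rule gives $\sum_i\theta_i\xi_i=-|A|$. Hence

$$G(t+1)-G(t)=\tfrac12k(t,t+1)-|A|,$$

and averaging gives (17). We have $G\ge0$, and $EG(t_0)\le Ct_0\sqrt N$ by (7). It remains to show that $\mathrm{Av}|A^\mu(t)|\ge c\sqrt N$ at all times.

We first use the counting argument of Wendel and Cover [18]. By (1), $U_i(t)=b_i\cdot Y(t)$ for some $Y(t)\in\mathbb R^P$. Any $n$ hyperplanes through the origin cut $\mathbb R^P$ into at most $2\sum_{j<P}\binom{n-1}j$ cells. By symmetry, all $2^n$ sign patterns are equally likely to occur among these cells. The probability that some $Y$ makes $n$ given agents inactive is therefore at most

$$2^{1-n}\sum_{j<P}\binom{n-1}j .$$

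Take $n=\lceil(1-\beta)N\rceil$. For $\alpha<1/2$ and $\beta$ small, this bound remains exponentially small after multiplication by $\binom Nn$. Thus $a(t)\ge\beta N$ for all $t$.

Now fix a set of at least $\beta N$ agents. Its total bid is at most $\eta\sqrt N$ in absolute value with probability at most $C\eta$, independently for each $\mu$. The probability that this happens for half of the signals is at most $2^P(C\eta)^{P/2}$. For small fixed $\eta$, this is $o(2^{-N})$. A union bound over all sets gives $\mathrm{Av}|A^\mu(t)|\ge\eta\sqrt N/2$ for all $t$.

(b) Given the past, the step of agent $i$ has density $1+\sum_Id_{iI}\xi_I$ with respect to the uniform law on $\{\pm1\}^S$. Its relative entropy is at most $\sum_Id_{iI}^2$. Compare the path of agent $i$ up to time $2t_0$ with $S$ independent simple walks. By the chain rule, convexity and (6), the relative entropy averaged over $i$ is at most $C'\epsilon$, where $C'$ does not depend on $\epsilon$.

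For free walks, the following event has probability at least some $p_0(S)>0$. During $[t_0,2t_0]$, walks $2,\dots,S$ stay negative and walk 1 crosses $-\frac12$ at least $\sqrt{t_0}$ times. For small $\epsilon$, Pinsker's inequality shows that this event has probability at least $p_0/2$ in the game, on average over $i$. Hence $\nu T\ge p_0N\sqrt{t_0}/2$. ∎

In case (a), the relative error on the mean turnover in Theorem 1 is $O((\tau/N)^{1/4})$. Its square-root law thus holds for all $1\ll\tau\ll N$. Since $k\le N$, it must fail for $\tau\gg N$. The crossover time is therefore of order $N$, as was found numerically in [9]. The same counting argument with $SN$ hyperplanes keeps the activity of order $N$ for all $\alpha<S/2$, in agreement with the value $\alpha_c\simeq1$ reported in [5] for $S=2$.

If the scores are confined, as [5] supposes, or merely grow sublinearly in mean, the last term of (17) vanishes as $T\to\infty$. Theorem 2 then has no adjustable constant:

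$$V_a(\tau)\simeq2\langle|A|\rangle\,\kappa(\tau)\simeq\sqrt{8\tau/\pi}\;\langle|A|\rangle.\tag{18}$$

Without that hypothesis, (18) still holds as a lower bound for long windows.

These results sharpen the comparison with real markets. The fits in [5] leave the amplitude free, whereas (4) relates it to the rate of entries and exits, which can be measured separately. Theorem 3 further predicts that activity increments are conditionally Gaussian. If volatility is subordinated to activity through $\sigma_t^2\propto a(t)$ [19], then in case (a) the bounds $\beta N\le a\le N$ make the log-volatility variogram comparable to $V_a(\tau)/N^2$. The corresponding Hurst exponent $1/4$ is in the rough range, though above the values near $0.1$ reported in [2].

Several points remain open. The exponent $\gamma$ is very small and has not been optimised, so Theorems 2 and 3 are asymptotic statements; only the turnover is controlled up to lags of order $N$. For $S\ge2$, we have shown that $\nu$ is of order $\sqrt N$ only in early windows of length $O(N)$. The proofs do not cover true histories, the linear payoff used in [9], or the volatility $\mathrm{Av}(A^\mu)^2$ generated by the game itself.

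To summarise, the square-root law follows from the rules of the game, with no assumption on the behaviour of the scores. For every monotone market rule, the activity variogram at even lags is, to leading order, the switching rate times the mean distance travelled by a simple random walk. The activity is locally a fractional Brownian motion with exponent $1/4$. In the Minority Game with one active strategy, the losses of the active agents force a minimal rate of switching, so these fluctuations never die out when $\alpha<1/2$.
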